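# A short proof of the weak splitting property for Hilbert schemes of K3 surfaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $S$ be a complex projective K3 surface and $S^{[n]}$ its Hilbert scheme of $n$ points. For a smooth projective variety $X$, let $DCH(X)\subset CH(X)$ be the subalgebra generated by divisor classes. One says that $X$ has the *weak splitting property* if the cycle class map is injective on $DCH(X)$. We use complex coefficients; injectivity with rational coefficients is equivalent.

**Theorem A** (Beauville [B1, Prop. 3.3]). *The varieties $S^{[2]}$ and $S^{[3]}$ have the weak splitting property.*

**Theorem B** (Maulik–Neguț [MN]). *The variety $S^{[n]}$ has the weak splitting property for every $n$.*

**Earlier proofs.** Beauville proved Theorem A by calculations on blow-ups and nested Hilbert schemes, together with Bogomolov's description of the relations in cohomology. Voisin [Vo] treated $n\le 2b+4$, where $b$ is the transcendental rank of $S$. She used the de Cataldo–Migliorini theorem and an induction based on the Ellingsrud–Göttsche–Lehn recursion. Further cases are due to Yin [Y], Rieß [Ri] and Fu–Tian [FT].

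Maulik and Neguț proved Theorem B by lifting Lehn's formula to Chow groups and applying the representation theory of the Virasoro algebra. The simplest proof of Theorem B known to me is Oberdieck's [O]. It replaces the Virasoro algebra by a finite-dimensional Lie algebra, but still rests on the Nakajima relations and on Lehn's formula in Chow. The papers [Vo], [MN] and [O] also prove stronger statements, which we do not address.

**What is new.** We give simpler proofs of both theorems.

* Theorem A follows from two dimension counts (§§1–2). The main observation is that, after passing to powers of $S$, multiplication by a divisor is given by cycles too large to be anything but diagonals or divisors on diagonals. No intersection number on $S^{[n]}$ is computed. We use no blow-up, no recursion on $n$, and no information about the Picard group or the cohomology of $S^{[n]}$.
* Theorem B needs one further idea (§3): the logarithm of the generating series of powers of a divisor is supported on small diagonals. This removes the need for the Nakajima relations and for Lehn's formula, even in cohomology.

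Section 4 gives a short proof of Beauville's other result, invariance under Mukai flops.

**Borrowed ideas.** The correspondences $\Gamma_\mu$ and the statement of Lemma 2 come from de Cataldo–Migliorini [dCM]; we prove directly the weak form that we need. Lemma 3 inserts a divisor into their dimension argument for orthogonality. Testing classes against the $\Gamma_\mu$ is Voisin's strategy, and Lemmas 1 and 4 are essentially in [Vo]. The set-partition method in Lemma 5 follows J. Li [Li] and Rennemo [Re], in the form of Mayer's cluster expansion. The operator $\Lambda$, and its use for weak splitting, are due to Oberdieck [O].

**Inputs for Theorem A.** We use basic intersection theory [Fu], the fact that $S^{[n]}$ is smooth and irreducible of dimension $2n$ [Fo], and the following two facts.

**(Br)** [Br] The length $m$ subschemes supported at a given point of $S$ form an irreducible projective variety of dimension $m-1$. Theorem A needs only the elementary cases $m\le3$.

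**(BV)** [BV] There is a point of $S$ whose class $o$ satisfies, for all $\alpha,\alpha'\in CH^1(S)$,
$$\alpha\cdot\alpha'=(\alpha,\alpha')\,o,\qquad c_2(S)=24\,o,\qquad \Delta_*\alpha=\alpha\times o+o\times\alpha,$$
$$\Delta_{123}=\Delta_{12}o_3+\Delta_{13}o_2+\Delta_{23}o_1-o_1o_2-o_1o_3-o_2o_3\quad\text{in }CH(S^3).$$
Here $\Delta$ is the diagonal, $\Delta_{123}$ is the small diagonal, and the other subscripts denote pull-back from the indicated factors. Beauville's proof uses the same relations.

## 1. Classes on powers of $S$

Define $P_l\subset Q_l\subset R_l\subset CH(S^l)$ as follows:

* $P_l$ is the algebra generated by divisors;
* $Q_l=P_l+\sum_{i<j}\Delta_{ij}P_l$;
* $R_l$ is the algebra generated by divisors and all the $\Delta_{ij}$.

By (BV), $R_1=\mathbb C\oplus CH^1(S)\oplus\mathbb C\,o$, and this injects into $H^*(S)$. Since $H^1(S,\mathcal O_S)=0$, every divisor class on $S^l$ is a sum of pull-backs from the factors. Hence $P_l=R_1^{\otimes l}$, and this also injects into cohomology.

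**Lemma 1.**

(a) *$Q_l$ injects into cohomology for every $l$.*

(b) *$R_l=Q_l$ for $l\le3$.*

(c) *If $\iota:S^l\to S^{l+1}$ repeats a coordinate, then $\iota^*R_{l+1}\subset R_l$ and $\iota_*R_l\subset R_{l+1}$.*

*Proof.* (a) By the formula for $\Delta_*\alpha$ and the equality $\Delta_*o=o\times o$, an element of $Q_l$ can be written as $p+\sum\Delta_{ij}p_{ij}$. Here $p\in P_l$, and $p_{ij}\in P_{l-2}$ is pulled back from the factors other than $i,j$.

Write $H^*(S)=R_1\oplus T$, where $T\supset H^{2,0}(S)$ is the transcendental part. The cohomology class of $\Delta$ is the sum of an element of $R_1\otimes R_1$ and a nonzero $\tau\in T\otimes T$. The Künneth component of our element with $T$ in exactly the positions $i,j$ is therefore $\tau\otimes p_{ij}$. If the element is homologically trivial, all $p_{ij}$ vanish, and then so does $p$.

(b) We have $\Delta_{ij}^2=24\,o_io_j$, and the product of two distinct diagonals in $S^3$ is $\Delta_{123}\in Q_3$. So $Q_l$ is a ring for $l\le 3$.

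(c) The map $\iota^*$ sends each generator to a generator or to some $24\,o_i$. Also $\iota_*a=\Delta_{ij}\cdot\mathrm{pr}^*a$, where $i,j$ are the repeated positions and $\mathrm{pr}$ forgets one of them. ∎

## 2. Proof of Theorem A

Put $X=S^{[n]}$. Let $\mu=(m_1,\dots,m_l)$ be a sequence of positive integers with sum $|\mu|=n$ and length $l(\mu)=l$. Let $U\subset S^l$ be the open set of tuples of distinct points. Define $\Gamma_\mu\subset S^l\times X$ as the closure of
$$\{(y,\xi)\in U\times X:\ \text{the cycle of }\xi\text{ is }m_1y_1+\dots+m_ly_l\}.$$
By (Br), the fibres over $U$ are irreducible of dimension $n-l$. So $\Gamma_\mu$ is irreducible of dimension $n+l$.

We regard $\Gamma_\mu$ as a correspondence from $S^l$ to $X$, with transpose $\Gamma_\mu^t$. For a Chow or cohomology class $\gamma$ on $X$, put
$$\gamma_\mu=\Gamma_\mu^t(\gamma),$$
a class on $S^l$.

**Lemma 2.** *There are constants $c_\mu$, indexed by the partitions of $n$, such that $\gamma=\sum_\mu c_\mu\Gamma_\mu(\gamma_\mu)$ for every class $\gamma$ on $X$.*

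*Proof.* Let $Z_\mu^\circ\subset X\times X$ be the set of pairs of subschemes having the same cycle, with multiplicities $\mu$. It is irreducible of dimension $2l+2(n-l)=2n$. Let $Z_\mu$ be its closure.

The composite $\Gamma_\mu\circ\Gamma_\mu^t$ is the push-forward of a $2n$-dimensional intersection class supported on $\Gamma_\mu\times_{S^l}\Gamma_\mu$. The part of this set over $U$ is irreducible of the expected dimension $2n$, so it occurs with positive multiplicity [Fu, §§7.1, 8.2]. It maps onto $Z_\mu^\circ$ with finite fibres. The rest maps into the union of the $Z_\nu$ with $l(\nu)<l$. Thus
$$\Gamma_\mu\circ\Gamma_\mu^t=a_\mu[Z_\mu]+\sum_{l(\nu)<l}b_{\mu\nu}[Z_\nu],\qquad a_\mu>0 .$$
By induction on $l$, every $[Z_\mu]$ is a linear combination of the $\Gamma_\nu\circ\Gamma_\nu^t$. Apply this to $Z_{(1,\dots,1)}$, which is the diagonal of $X$. ∎

**Lemma 3.** *If $\gamma\in DCH(X)$, then $\gamma_\mu\in R_{l(\mu)}$ for every $\mu$.*

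*Proof.* For $\gamma=1$, the class $\gamma_\mu$ is $1$ if $l=n$ and $0$ otherwise. For a divisor class $D$, Lemma 2 gives
$$(D\gamma)_\mu=\sum_\nu c_\nu\,(\Gamma_\mu^t\circ D\circ\Gamma_\nu)(\gamma_\nu),$$
where $D$ also denotes multiplication by $D$. So it suffices to show that, for $\nu=(\nu_1,\dots,\nu_k)$, the correspondence $M=\Gamma_\mu^t\circ D\circ\Gamma_\nu$ maps $R_k$ into $R_l$.

Now $M$ is the push-forward of $(\Gamma_\nu\times S^l)\cdot(S^k\times\Gamma_\mu^t)\cdot D$ from $S^k\times X\times S^l$. It is therefore represented by a cycle of dimension $k+l-1$ supported on
$$F=\Big\{(z,y)\in S^k\times S^l:\ \sum\nu_jz_j=\sum m_iy_i\Big\}.$$
At a point of $F$, each $z_j$ equals some $y_i$, and conversely. Sorting points by which of their coordinates agree shows that $F$ is a finite union of partial diagonals isomorphic to $S^r$, with $r\le\min(k,l)$. Only those with $2r\ge k+l-1$ can contribute to $M$. There are three cases.

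* If $|k-l|\ge2$, none contributes, and $M=0$.
* If $|k-l|=1$, the contributing ones have dimension exactly $k+l-1$. Up to permuting factors, they are graphs or transposed graphs of maps $\iota$ as in Lemma 1(c). So $M$ is a linear combination of these graphs.
* If $k=l$, the contributing ones are graphs of permutations, and $M$ is a sum of divisors on them. Each term acts as multiplication by a divisor on $S^l$, followed by a permutation.

In each case $M(R_k)\subset R_l$. ∎

*Proof of Theorem A.* Let $n\le3$ and let $\gamma\in DCH(X)$ be homologically trivial. Each $\gamma_\mu$ is homologically trivial, and by Lemma 3 it lies in some $R_l$ with $l\le3$. By Lemma 1(a) and (b) it vanishes. By Lemma 2, $\gamma=0$. ∎

## 3. Proof of Theorem B

For large $l$ we know injectivity only on $Q_l$, not on $R_l$. Taking a logarithm will reduce the problem to an identity in $Q_l$. We need two more classical facts.

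**(Pic)** [Fo], [B2] For $n\ge2$,
$$CH^1(S^{[n]})=CH^1(S)\oplus\mathbb C\delta\ \subset\ H^2(S^{[n]})=H^2(S)\oplus\mathbb C\delta .$$
Here $\alpha\in H^2(S)$ corresponds to the pull-back of the class $\sum\alpha_i$ on the symmetric product, and $\delta$ is the first Chern class of the bundle with fibre $H^0(\mathcal O_\xi)$. The Beauville–Bogomolov form is
$$q(\alpha+t\delta)=(\alpha,\alpha)-2(n-1)t^2 .$$
For $n=1$ we have $\delta=0$, and this formula still holds.

**(VB)** [Ve], [Bo] For an irreducible symplectic variety $X$ of dimension $2n$, such as $S^{[n]}$, the kernel of $\mathrm{Sym}\,H^2(X)\to H^*(X)$ is generated by the $u^{n+1}$ with $q(u)=0$.

Write $[l]=\{1,\dots,l\}$. Let $d_l:S\to S^l$ and, for $B\subset[l]$, $d_B:S\to S^B$ be the small diagonal embeddings.

**Lemma 4.**

(a) *For $a\in R_1$ we have $d_{l*}a\in Q_l$. If $a$ has positive codimension, then $d_{l*}a\in P_l$.*

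(b) *$R_l$ is spanned by the external products $\prod_{B\in\pi}d_{B*}a_B$, where $\pi$ is a set partition of $[l]$ and $a_B\in R_1$.*

(c) *Push-forward along a projection $S^l\to S^{l-1}$ maps $R_l$ into $R_{l-1}$ and $Q_l$ into $Q_{l-1}$.*

*Proof.* (a) Repeating a coordinate turns $o$ into $o\times o$ and $\alpha$ into $\alpha\times o+o\times\alpha$. This proves the second assertion. It turns $1$ into $\Delta$, and $\Delta$ into $\Delta_{123}$. By (BV) and induction, $d_{l*}1$ is thus a combination of the classes $\prod_{k\ne i}o_k$ and $\Delta_{ij}\prod_{k\neq i,j}o_k$.

(b) The factors $\Delta_{ij}$ of a monomial define a graph on $[l]$. On each connected component, a spanning tree cuts out the small diagonal, and every further edge restricts to $24\,o$ on it.

(c) This is immediate on the spanning classes in (b) and in the proof of Lemma 1(a). ∎

### 3.1. The logarithm

Let $\mathcal A$ be the space of families $a=(a_\mu)$ with $a_\mu\in R_{l(\mu)}$. Here $\mu$ runs over all finite sequences of positive integers, including the empty one, and $R_0=\mathbb C$. Write $\mu_I$ for the subsequence indexed by $I\subset[l]$. The product
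$$(a*b)_\mu=\sum_{I\sqcup J=[l]}\mathrm{pr}_I^*a_{\mu_I}\cdot\mathrm{pr}_J^*b_{\mu_J}$$
makes $\mathcal A$ a commutative algebra. If $W_\emptyset=0$, then
$$(\exp W)_\mu=\sum_\pi\prod_{B\in\pi}\mathrm{pr}_B^*W_{\mu_B},\tag{1}$$
the sum being over the set partitions of $[l]$.

Fix $\alpha\in CH^1(S)$ and $t\in\mathbb C$, and consider $x=\alpha+t\delta$ on all the $S^{[n]}$ at once. By Lemma 3, the classes $E_\mu=(e^x)_\mu$, together with $E_\emptyset=1$, form an element $E\in\mathcal A$.

**Lemma 5.** *We have $E=\exp W$, where $W_\emptyset=0$ and $W_\mu=d_{l*}w_\mu$ for some $w_\mu\in R_1$.*

*Proof.* **A model of $\Gamma_\mu$.** Consider tuples $(\xi_1,\dots,\xi_l)$ of subschemes of lengths $m_i$, supported at distinct points $y_i$. For nonempty $B\subset[l]$, put $\xi_B=\bigsqcup_{i\in B}\xi_i$. Let
$$Y_\mu\subset S^l\times\prod_BS^{[|\mu_B|]}$$
be the closure of the set of all $(y,(\xi_B)_B)$. The natural maps $Y_\mu\to\Gamma_\mu$ and, for each set partition $\pi$, $Y_\mu\to\prod_{B\in\pi}Y_{\mu_B}$ are birational. On all of $Y_\mu$, the cycle of $\xi_B$ is $\sum_{i\in B}m_iy_i$, and $\xi_C\subset\xi_B$ whenever $C\subset B$.

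**Decomposing $x$.** Let $V_B$ be the bundle on $Y_\mu$ with fibre $H^0(\mathcal O_{\xi_B})$. The restriction map $V_B\to\bigoplus_{i\in B}V_{\{i\}}$ is generically an isomorphism, so its determinant defines a Cartier divisor $D_B$. Put $D_\emptyset=0$ and
$$F_B=\sum_{C\subset B}(-1)^{|B\setminus C|}D_C .$$
Möbius inversion gives $D_{[l]}=\sum_{|B|\ge2}F_B$.

We claim that $F_B$ is supported where all the $y_i$ with $i\in B$ coincide. Near any other point we can write $B=I\sqcup J$, with $I,J$ nonempty and $y_i\ne y_j$ for all $i\in I$, $j\in J$. There $\xi_C=\xi_{C\cap I}\sqcup\xi_{C\cap J}$ for $C\subset B$. Hence $D_C=D_{C\cap I}+D_{C\cap J}$, and the alternating sum cancels. This proves the claim.

The pull-back of $x$ to $Y_\mu$ is $\sum_{B\neq\emptyset}x_B$, where
$$x_{\{i\}}=m_i\alpha_i+t\,c_1(V_{\{i\}}),\qquad x_B=-tF_B\quad(|B|\ge2).$$
Each $x_B$ is pulled back from $Y_{\mu_B}$.

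**Expanding $e^x$.** Write
$$e^x=\prod_B\big(1+(e^{x_B}-1)\big)=\sum_{\mathcal C}\prod_{C\in\mathcal C}(e^{x_C}-1),$$
where $\mathcal C$ runs over all collections of nonempty subsets of $[l]$. Join two indices if they lie in a common member of $\mathcal C$, and group the terms by the resulting partition of $[l]$ into connected components. This gives
$$e^x=\sum_\pi\prod_{B\in\pi}\kappa_{\mu_B}.\tag{2}$$
Here $\kappa_\mu$ denotes the sum over the collections that connect $[l]$, and $\kappa_{\mu_B}$ is pulled back from $Y_{\mu_B}$.

Let $W_\mu$ be the push-forward of $\kappa_\mu\cap[Y_\mu]$ to $S^l$. A product of Cartier divisors is represented by a cycle on the intersection of their supports [Fu, §2.3]. By the claim and connectedness, $W_\mu=d_{l*}w_\mu$ for some $w_\mu\in CH(S)$.

Push (2) forward to $S^l$. By the birational maps above and the projection formula, $E_\mu$ equals the right side of (1). Since $E_\mu\in R_l$, induction on $l$ gives $W_\mu\in R_l$. Finally $w_\mu=\mathrm{pr}_{1*}W_\mu$ lies in $R_1$ by Lemma 4(c). ∎

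### 3.2. An $\mathfrak{sl}_2$-triple

Fix $\beta\in CH^1(S)$ with $(\beta,\beta)=2$. A correspondence $a\times b$ on $S$ acts by $\gamma\mapsto\deg(a\gamma)\,b$. This identifies $R_1\otimes R_1$, under composition, with $\mathrm{End}(R_1)$. Evaluating on $1$, on divisors and on $o$ shows that
$$\mathsf e=\beta\times o+o\times\beta,\qquad \mathsf f=\beta\times1+1\times\beta,\qquad \mathsf h=2(1\times o-o\times1)$$
form an $\mathfrak{sl}_2$-triple. By (BV), $\mathsf e$ is multiplication by $\beta$. On $H^{2j}(S)$, the correspondence $\mathsf h$ acts as $2j-2$.

For each $\mu$ we obtain a triple of correspondences on $S^l$,
$$L=\sum m_i\,\mathsf e^{(i)},\qquad\Lambda=\sum m_i^{-1}\,\mathsf f^{(i)},\qquad G=[L,\Lambda]=\sum\mathsf h^{(i)},$$
where the superscript indicates the factor acted on. We have $(a\times b)^{(i)}\gamma=b_i\cdot\mathrm{pr}^*\mathrm{pr}_*(a_i\gamma)$, with $\mathrm{pr}$ forgetting the $i$-th factor. So these operators preserve $R_l$ and $Q_l$, by Lemma 4(c).

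In cohomology, $G$ acts on classes of codimension $j$ as $2j-2l$. The same holds on $Q_l$ by Lemma 1(a), and hence on $R_l$ by Lemma 4(a) and (b). If $\gamma$ has codimension $k$ on $S^{[n]}$, then $\gamma_\mu$ has codimension $k+l-n$. Moreover $\beta$ pulls back to $\sum m_i\beta_i$ on $\Gamma_\mu$. Therefore, for $\gamma$ in $DCH^k(S^{[n]})$ or in $H^{2k}(S^{[n]})$,
$$L\gamma_\mu=(\beta\gamma)_\mu,\qquad G\gamma_\mu=(2k-2n)\gamma_\mu.\tag{3}$$

**Lemma 6.** *Let $x=\alpha+t\delta$ with $(\alpha,\beta)=0$. For every $n\ge1$ and every $\mu$ with $|\mu|=n$, we have in $CH(S^l)$*
$$\Lambda(e^x)_\mu=\tfrac12\,q(x)\,L(e^x)_\mu .\tag{4}$$

*Proof.* **In cohomology.** Here we allow any $x\in H^2(S^{[n]})$ orthogonal to $\beta$. By continuity we may assume $q(x)=-2s^2\ne0$. Put $u=\frac12(\beta+x/s)$ and $v=\frac12(\beta-x/s)$. Then
$$q(u)=q(v)=0,\qquad \beta=u+v,\qquad x=s(u-v).$$
By (VB), $\gamma\mapsto\gamma_\mu$ defines a linear map
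$$\mathbb C[u,v]/(u^{n+1},v^{n+1})\longrightarrow H^*(S^l).$$
The source is $H^*(\mathbb P^n\times\mathbb P^n)$. Give it its usual $\mathfrak{sl}_2$-action, in which $L=u+v$ and
$$\Lambda(u^av^b)=a(n-a+1)u^{a-1}v^b+b(n-b+1)u^av^{b-1}.$$
By (3), our map commutes with $L$ and $G$. A map of finite-dimensional $\mathfrak{sl}_2$-modules with this property also commutes with $\Lambda$, since it is a highest weight vector of weight $0$ in the space of linear maps. In the source,
$$\Lambda e^{s(u-v)}=\big(s(n-su)-s(n+sv)\big)e^{s(u-v)}=-s^2(u+v)\,e^{s(u-v)}.$$
This proves (4) in cohomology.

**In Chow groups.** Put $(Na)_\mu=|\mu|\,a_\mu$. The operators $L,\Lambda,N$ are sums of operators on the individual factors, so they are derivations of $\mathcal A$. Put $c=\frac12(\alpha,\alpha)+t^2$, so that $\frac12q(x)=c-t^2n$. Then (4), for all $\mu$ at once, says that $\Lambda-cL+t^2NL$ kills $E$. Since $E=\exp W$, the Leibniz rule gives
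$$(\Lambda-cL+t^2NL)E=\Theta*E,\qquad \Theta=\Lambda W-cLW+t^2\big(NLW+NW*LW\big).$$
By the first step, $\Theta*E$ is homologically trivial. Multiplying by $\exp(-W)$ shows that $\Theta$ is too.

By Lemmas 5 and 4(a), we have $W_\mu\in Q_l$ and $(LW)_\mu=|\mu|\,d_{l*}(\beta w_\mu)\in P_l$. Hence every term of $\Theta_\mu$, including $(NW*LW)_\mu$, lies in $Q_l$. By Lemma 1(a), $\Theta=0$. ∎

*Proof of Theorem B.* Let $X=S^{[n]}$ with $n\ge2$; the case $n=1$ is part of (BV). Let $\mathcal M$ be the image of
$$DCH(X)\longrightarrow\bigoplus_{|\mu|=n}R_{l(\mu)},\qquad\gamma\mapsto(\gamma_\mu).$$
It is finite-dimensional, and by (3) it is stable under $L$ and $G$.

The space $DCH(X)$ is spanned by the classes $\beta^jx^k$ with $x\in CH^1(X)$ orthogonal to $\beta$. Taking homogeneous parts of (4) gives
$$\Lambda(x^k)_\mu=\tbinom k2\,q(x)\,(\beta x^{k-2})_\mu ,$$
where the right side is zero for $k<2$. Using $[L,\Lambda]=G$ and induction on $j$, we see that $\mathcal M$ is also stable under $\Lambda$. Thus $\mathcal M$ is an $\mathfrak{sl}_2$-module. The action is by correspondences, so the homologically trivial elements form a submodule $\mathcal M_0$.

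An element of $\mathcal M_0$ of weight $\le0$ comes, by (3), from some $\gamma\in DCH^k(X)$ with $k\le n$. By Lemma 2, $\gamma$ is homologically trivial. By (VB), $\mathrm{Sym}^kH^2(X)\to H^{2k}(X)$ is injective for $k\le n$, so $\gamma=0$.

A finite-dimensional $\mathfrak{sl}_2$-module with only positive weights is zero. Hence $\mathcal M_0=0$. By Lemma 2, every homologically trivial element of $DCH(X)$ vanishes. ∎

## 4. Mukai flops

**Proposition** (Beauville [B1, Prop. 2.6]). *Let $X$ and $X'$ be projective irreducible symplectic varieties of dimension $2r\ge4$, related by a Mukai flop. If $X$ has the weak splitting property, so does $X'$.*

*Proof.* The flop identifies $X\setminus P$ with $X'\setminus P'$, where $P\cong P'\cong\mathbb P^r$. It thereby identifies the divisor classes and the second cohomology groups of $X$ and $X'$, preserving $q$ [H, Lemma 2.6]. By (VB), corresponding divisors satisfy the same relations in cohomology.

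Let $\gamma'$ be a homologically trivial homogeneous polynomial in divisors on $X'$. The corresponding polynomial on $X$ is zero in $CH(X)$ by hypothesis. So $\gamma'$ restricts to zero on $X'\setminus P'$. By the localization sequence, $\gamma'$ is a multiple of the class of a linear subspace of $P'$. Such a subspace has positive degree with respect to an ample class, so the multiple is zero. ∎
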